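# Lower Bounds for Learning Automata from Queries: Finite Words, Liveness, and Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Angluin's model of exact learning, an unknown automaton is accessed only through membership and equivalence queries. We address two long-standing questions about this model: whether the quadratic number of queries used for finite automata is necessary, and whether polynomially many queries suffice for deterministic Büchi automata.

We show that learning a deterministic finite automaton with $n$ states and $k$ letters requires $\Omega(kn^2)$ queries, for every randomized learner with hypotheses of size polynomial in $n$. This matches the algorithm of Rivest and Schapire and improves the previous $\Omega(kn\log n)$ bound. For deterministic Büchi, co-Büchi, and parity automata, every such learner requires $2^{\Omega(n/\log^2 n)}$ queries. In contrast, polynomially many queries suffice, given unbounded computation, if hypotheses may grow with the length of the counterexamples. Both lower bounds are stated as reductions from Set Disjointness, which resemble those introduced for symbolic graph algorithms.

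## 1 Introduction

Formal analysis of a reactive system needs a model of the system, and often only a black box is available. Automata learning constructs the model from experiments. These are expensive, so the main measure of cost is their number.

*Query learning.* In the model of Angluin [Ang87], a teacher holds a target automaton and answers two types of queries.

1. A *membership query* asks whether the target accepts a given word.
2. An *equivalence query* presents an automaton, the *hypothesis*. The teacher either confirms that it has the target's language or returns a *counterexample*, a word on which the two disagree.

We write $n$ for the number of states of the target, $k$ for the size of the alphabet, and $m$ for the length of the longest counterexample.

*Acceptance conditions.* On finite words the targets are deterministic finite automata (DFAs). On infinite words, a run satisfies a *Büchi* (liveness) condition if it visits an accepting state infinitely often, and a *co-Büchi* condition if it visits a given set of states only finitely often. It satisfies a *parity* condition if the largest priority seen infinitely often is even.

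*Previous results.* Rivest and Schapire [RS93] learn DFAs with at most $n$ equivalence queries and $O(kn^2+n\log m)$ membership queries. Later algorithms have the same worst-case bound [IHS14, VGRW22]. Neither type of query suffices alone for polynomial learning [Ang81, Ang90]. When both are available, the best general lower bound we know of is $\Omega(kn\log n)$ [BDGW97, KGV23].

On infinite words, deterministic weak automata are learnable in polynomial time [MP95]. Learners for larger classes are polynomial only in representations that can be exponentially larger than the target [FCC+08, AF16, LST24], or use an additional query about the target's structure [MO20]. Nondeterministic Büchi automata are hard to learn under cryptographic assumptions [AAF20]. Polynomial learnability of deterministic Büchi and parity automata has remained open (see [AAF20, BL21]). We know of no superpolynomial lower bound for them.

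*Our contributions.* Our lower bounds are unconditional and hold for randomized learners.

1. We close the gap for DFAs. For every constant $c$ and every $k\ge2$, a learner whose hypotheses have at most $n^c$ states needs $\Omega(kn^2)$ queries. For $k$ polynomial in $n$, this covers every learner that runs in time polynomial in $n$ and $m$.
2. Deterministic Büchi, co-Büchi, and parity automata cannot be learned with polynomially many queries and hypotheses of size polynomial in $n$. Such a learner needs $2^{\Omega(n/\log^2n)}$ queries. With hypotheses of unrestricted size, the running time is still $2^{\Omega(n^{1/3})}$.
3. If hypotheses may have size polynomial in both $n$ and $m$, polynomially many queries suffice for these three classes.

Items 2 and 3 determine whether the number of queries is polynomial under both meanings of "polynomial-size hypothesis". The learner in item 3 uses unbounded computation. We do not decide whether it can be made to run in time polynomial in $n$ and $m$.

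**Table 1.** Number of queries with hypotheses of size polynomial in $n$. The last row is for a fixed alphabet.

| Targets | Upper bound | Our lower bound |
|---|---|---|
| DFAs | $O(kn^2+n\log m)$ [RS93] | $\Omega(kn^2)$ |
| Deterministic Büchi, co-Büchi, parity | $2^{O(n\log n)}$ (enumeration) | $2^{\Omega(n/\log^2 n)}$ |

*Key technical contribution.* Chatterjee, Dvořák, Henzinger, and Loitzenbauer [CDHL18] proved lower bounds for symbolic graph algorithms by encoding Set Disjointness in a graph that is largely known to both players. Although a symbolic operation can involve all edges, its result depends on little of the encoded instance. Their reductions spend either a constant number of bits or a small fraction of the instance per operation. Our reductions resemble the first form for DFAs and the second for Büchi automata.

Our main obstacle is the equivalence query, whose answer can depend on every transition. We construct small automata whose *predictable* behavior is too complex for any small hypothesis. Every hypothesis then errs on a word that the players can find, and almost always classify, without knowing the target.

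Answering from a complex language with which most targets agree goes back to approximate fingerprints [Ang90] and certificates [HPRW96]. Our language of infinite words is a variant of the complement of a language of Kuperberg and Skrzypczak [KS15], who proved that it needs exponentially large deterministic automata. Resolving co-Büchi nondeterminism at random is studied in [HPT25]. We fix such random choices in the transition table.

## 2 Preliminaries

**Query Learning.** Let $[j]=\{0,\dots,j-1\}$. The size of an automaton is its number of states. A *lasso* is an infinite word $uv^\omega$, with *length* $|u|+|v|$ and *period* $|v|$. On infinite words, counterexamples are lassos.

The learner knows the alphabet and an upper bound $n$ on the size of the target. It succeeds when a hypothesis is confirmed, and a final output counts as an equivalence query. A *learner with $Q$ queries* asks at most $Q$ queries and succeeds with probability at least $2/3$ for every target and every truthful teacher. We restrict neither its computation nor the length of its membership queries. Throughout, $n$ is sufficiently large.

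**Communication Complexity Lower Bound for Set Disjointness.** Alice holds a set $S_x$ and Bob a set $S_y$, both in a universe of size $K$. They must decide whether the sets intersect.

**Theorem 2.1** ([KS92, Raz92]). *Every public-coin protocol for Set Disjointness with error at most $1/3$ communicates $\Omega(K)$ bits, even under the promise $|S_x\cap S_y|\le1$.*

We always assume this promise. Our protocols simulate a learner with public coins and report "intersecting" only after finding a common element. They report "disjoint" whenever the simulation ends otherwise, including when the learner exceeds its bounds. Hence they never err on disjoint sets.

## 3 Lower Bounds

The proofs omitted here are in Section 6.

### 3.1 Lower Bounds for Finite Automata

Fix a constant $c\ge1$ and let $d=\lfloor c\rfloor+1$. Choose a prime $q\equiv2\pmod 3$ with $n/(4d+6)\le q\le n/(2d+3)$. It exists by the prime number theorem for arithmetic progressions. Then $q^d>n^c$, and cubing permutes $\mathbb Z_q$.

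Let $b=(q-1)/2$, and let $\Sigma$ be an alphabet of size $k$ containing $0$ and $1$. A *slot* is a pair $(i,a)\in[b]\times\Sigma$. A *key table* $h$ assigns an element of $\mathbb Z_q$ to each slot, such that $h(\cdot,a)$ is injective for every letter $a$.

The DFA $M_h$ has states $g_i,g_i',e_i$ for $i\in[b]$, one accepting state, and a rejecting sink. It also has $2d+1$ copies of $\mathbb Z_q$, called $F_1,\dots,F_d,B_d,\dots,B_1,E$. It starts in $g_0$ and has the following transitions. All others lead to the sink.

1. From $g_i$, letter $0$ leads to $g_{i+1}$ if $i<b-1$, and letter $1$ leads to $g_i'$. From $g_i'$, each letter $a$ leads to $(F_1,h(i,a))$.
2. Letter $0$ adds one within each $F_j$ and subtracts one within each $B_j$.
3. For $j<d$, letter $1$ leads from $(F_j,x)$ to $(F_{j+1},x^3)$ and from $(B_{j+1},x^3)$ to $(B_j,x)$. It also leads from $(F_d,x)$ to $(B_d,x)$ and from $(B_1,x)$ to $(E,x)$.
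4. From $(E,h(i,a))$, letter $a$ leads to $e_i$. From $e_i$ with $i>0$, letter $0$ leads to $e_{i-1}$. From $e_0$, letter $1$ leads to the accepting state.

There are $3b+(2d+1)q+2\le n$ states. Informally, $M_h$ loads a key, transforms it, applies an inverse transformation, and compares the result with a key.

**Reduction 3.1.** Consider an instance of Set Disjointness with $K=q-b+1$. Using public coins, the players choose uniformly at random

1. a slot $\tau^*=(i^*,a^*)$,
2. keys for all other slots, subject to injectivity, and
3. a bijection from the universe to the $K$ values not used by other slots with letter $a^*$.

If the sets share an element, its image is $h(\tau^*)$ and the target is $M_h$.

**Theorem 3.2.** *For every constant $c$ and all $k\ge2$, a learner for DFAs of size at most $n$ whose hypotheses have size at most $n^c$ needs $\Omega(kn^2)$ queries. The hypotheses may be nondeterministic. Their size bound need only hold as long as all counterexamples received have length at most $n$.*

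For slots $\tau=(i,a)$ and $\tau'=(i',a')$ and tuples $t,t'\in\mathbb N^d$, define the *test word*
$$T(\tau,t,t',\tau')=0^i1a\;\cdot\;0^{t_1}1\cdots0^{t_d}1\;\cdot\;0^{t'_d}1\cdots0^{t'_1}1\;\cdot\;a'0^{i'}1 .$$
Define a permutation $P_t$ of $\mathbb Z_q$ by $P_t(x)=x_d$, where $x_1=x+t_1$ and $x_{j+1}=x_j^3+t_{j+1}$.

**Lemma 3.3.** *$M_h$ accepts only test words. It accepts $T(\tau,t,t',\tau')$ iff $P_t(h(\tau))=P_{t'}(h(\tau'))$. If $t\not\equiv t'\pmod q$, then $P_t$ and $P_{t'}$ agree on fewer than $3^d$ points.*

**Lemma 3.4.** *For every nondeterministic finite automaton $H$ of size less than $q^d$ and every slot $\tau$, there are a word $z_\tau(H)$ of length at most $n$ and a set $X_\tau(H)\subseteq\mathbb Z_q$ of size less than $3^d$ with the following property. For every key table $h$ with $h(\tau)\notin X_\tau(H)$, the automata $H$ and $M_h$ disagree on $z_\tau(H)$.*

These two lemmas allow the players to simulate both types of queries.

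**Lemma 3.5.** *A learner as in Theorem 3.2 with $Q$ queries yields a protocol for the instances of Reduction 3.1 with $O\bigl(3^d(1+Q/(kb))\bigr)$ bits.*

*Proof.* We first describe a teacher for $M_h$. It keeps a current slot, initially the first in a fixed order. On a hypothesis $H$, it checks whether the current slot $\tau$ satisfies $h(\tau)\in X_\tau(H)$. If not, it returns $z_\tau(H)$. If so, it *passes* $\tau$ and repeats the check with the next slot. Once all slots are passed, it answers in any truthful way.

This teacher is truthful by Lemma 3.4. It can confirm a hypothesis only after passing all $kb$ slots. Until then, its counterexamples have length at most $n$.

Say that each check *inspects* its slot, and that a membership query on a test word inspects the one or two slots in that word. An equivalence query has at most one failed check, and there are at most $kb$ successful checks in total. Thus there are at most $2Q+kb$ inspections.

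The players simulate the learner and this teacher. They need no communication for a step that does not inspect $\tau^*$. By Lemma 3.3, an inspection of $\tau^*$ either has an answer independent of $h(\tau^*)$ or asks whether $h(\tau^*)$ lies in a set of size at most $3^d$ that both players know. Alice sends her bits for the universe elements mapped into this set. Bob replies whether one of them is a common element. If so, they stop. Otherwise they know the answer and continue. They give up if more than $6\mu$ inspections of $\tau^*$ are required, where $\mu=(2Q+kb)/(kb)$.

Suppose that the sets intersect. Then $h$ is a uniformly random key table, independent of $\tau^*$. The interaction between learner and teacher depends only on $h$ and the learner's coins, so the expected number of inspections of $\tau^*$ is at most $\mu$. By Markov's inequality, with probability at least $2/3-1/6=1/2$ the learner succeeds and $\tau^*$ is inspected at most $6\mu$ times. In that event the players find the common element, at the latest when $\tau^*$ is passed. Two independent repetitions have error at most $1/4$. ∎

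Theorem 2.1 now gives $3^d(1+Q/(kb))=\Omega(q)$. Since $d$ is constant and $b,q=\Theta(n)$, we obtain $Q=\Omega(kn^2)$. This proves Theorem 3.2.

**Remark 3.6.** No test word is a proper prefix of another. Hence the answers for all prefixes of a word follow from at most one membership query. Theorem 3.2 therefore also holds for Mealy and Moore machines with two outputs, where a query returns the whole output sequence.

### 3.2 Lower Bounds for Büchi, co-Büchi, and Parity Automata

Let $s$ bound the size of the hypotheses, and put
$$\ell=4\lceil\log_{3/2}(5s^3)\rceil,\qquad N=\lfloor n/(2\ell)\rfloor .$$
The letters $\mathsf R,\mathsf X,\mathsf C$ act on a token whose position lies in $[\ell]$:

- $\mathsf R$ increases the position by one modulo $\ell$.
- $\mathsf X$ exchanges positions $0$ and $1$.
- $\mathsf C$ leaves positions unchanged and *hits* a token at position $0$.

An infinite word has a *survivor* if a token placed at some position at some time is never hit afterwards. Let $L$ be the language of words without a survivor.

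For a *table* $r\in[\ell]^N$, define a deterministic Büchi automaton $A_r$. It follows one token and keeps a counter $j\in[N]$, both initially at $0$. When the token is hit, $A_r$ relocates it to position $r_j$, increments $j$ modulo $N$, and visits an accepting state. Thus $A_r$ accepts iff its token is hit infinitely often. It has $2\ell N\le n$ states.

**Reduction 3.7.** Consider an instance of Set Disjointness whose universe is the set of all $K=\ell^N$ tables. If the sets share the table $r$, the target is $A_r$.

**Theorem 3.8.** *Let $n\le s\le2^{n^{2/5}}$. A learner for deterministic Büchi automata of size at most $n$ over three letters needs $2^{\Omega(n/\log^2s)}$ queries if its hypotheses are nondeterministic Büchi automata of size at most $s$. This holds even if membership queries may be arbitrary infinite words.*

Call a table $r$ *sensitive* to a word $w$ if $A_r$ and $L$ disagree on $w$. Few tables are sensitive to any one word, yet no small automaton recognizes $L$.

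**Lemma 3.9.** *At most $\varepsilon K$ tables are sensitive to any given infinite word, where $\varepsilon=ne^{-N/\ell}$.*

**Lemma 3.10.** *For every nondeterministic Büchi automaton $H$ of size $|H|\le s$, there is a lasso $z(H)$ of length $O(|H|\ell^3)$ on which $H$ and $L$ disagree.*

**Lemma 3.11.** *A learner as in Theorem 3.8 with $Q$ queries yields a protocol for the instances of Reduction 3.7 with at most $2\varepsilon KQ$ bits.*

*Proof.* The teacher for $A_r$ answers a hypothesis $H$ with $z(H)$ whenever $r$ is not sensitive to $z(H)$. This is a counterexample by Lemma 3.10. Otherwise it confirms $H$ or returns a shortest counterexample.

To simulate a query, let $w$ be the queried word, or $z(H)$ for an equivalence query. Both players know which tables are sensitive to $w$. If there are any, Alice sends her bits for these tables, and Bob replies whether one of them is common. This costs at most $2\varepsilon K$ bits by Lemma 3.9. If a table is common, they stop. Otherwise they answer the membership query according to $L$, or return the counterexample $z(H)$.

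Suppose that the sets share $r$. Until the players stop, their answers are those of the teacher. A correct hypothesis $H$ agrees with $A_r$ on $z(H)$, so $r$ is sensitive to $z(H)$. Hence the players find $r$ whenever the learner succeeds, which has probability at least $2/3$. ∎

Theorem 2.1 gives $Q=\Omega(1/\varepsilon)=\Omega(e^{N/\ell}/n)$. We have $N/\ell=\Omega(n/\log^2s)$, and $n/\log^2 s\ge n^{1/5}$ absorbs the factor $1/n$. This proves Theorem 3.8.

**Corollary 3.12.** *Consider learning deterministic Büchi, co-Büchi, or parity automata over two letters, with deterministic parity automata as hypotheses.*

1. *With hypotheses of size polynomial in $n$, a learner needs $2^{\Omega(n/\log^2n)}$ queries.*
2. *With hypotheses of any size, a learner needs time $2^{\Omega(n^{1/3})}$.*

*Both bounds hold for a teacher whose counterexamples have length polynomial in $n$ and the size of the current hypothesis.*

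## 4 Upper Bounds

### 4.1 Upper Bounds for Finite Automata

The learner of [RS93] uses hypotheses of size at most $n$. It matches Theorem 3.2 whenever $m\le2^{O(kn)}$, and in particular for counterexamples of polynomial length. Some restriction on the hypotheses is necessary: the halving algorithm [Lit88] needs only $O(kn\log n)$ equivalence queries, but its hypotheses can be very large.

### 4.2 Upper Bounds for Büchi, co-Büchi, and Parity Automata

**Theorem 4.1.** *With unbounded computation, deterministic Büchi, co-Büchi, and parity automata of size at most $n$ can be learned with $O(kn^3\log n+\log m)$ queries. Each hypothesis belongs to the same class as the target and has size polynomial in $n$, $\log k$, and the length of the longest counterexample so far.*

*Technical Overview.* We adapt the halving algorithm. By Section 3.2, the majority of the remaining candidates may have no small automaton. It does have one that is correct on all lassos of small period, an approximation of the kind studied in [DFT19]. A counterexample then either eliminates most candidates or has a large period. In the second case the learner may use a larger hypothesis.

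## 5 Discussion

### 5.1 Finite Automata

Theorem 3.2 shows that the worst-case query bound shared by [RS93, IHS14, VGRW22] is optimal for counterexamples of polynomial length. Neither randomization nor larger polynomial-size hypotheses improve it by more than a constant factor. Our constant depends exponentially on $c$, and the exact trade-off with the size of the hypotheses remains open.

### 5.2 Automata on Infinite Words

Corollary 3.12 separates weak automata, which have a polynomial learner with small hypotheses [MP95], from Büchi and co-Büchi automata. Enumerating all targets takes $2^{O(n\log n)}$ queries over a fixed alphabet, so our exponent is optimal up to a factor $O(\log^3n)$.

A learner with running time polynomial in $n$ and $m$ is not excluded. By Corollary 3.12, it would sometimes have to provoke exponentially long counterexamples through its own large hypotheses. Theorem 4.1 shows that counting queries cannot rule this out. Our proof also does not cover history-deterministic co-Büchi hypotheses, which represent the complement of $L$ succinctly [KS15].

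## 6 Detailed Proofs

### 6.1 Proofs of Section 3.1

*Proof of Lemma 3.3.* An accepting run passes through the entry states, the copies $F_1,\dots,F_d,B_d,\dots,B_1,E$, and the exit states, in this order. Its input is therefore a test word. On $T(\tau,t,t',\tau')$, the run enters $F_1$ with value $h(\tau)$ and enters $B_d$ with value $P_t(h(\tau))$. It enters $E$ with value $P_{t'}^{-1}(P_t(h(\tau)))$. By injectivity of the keys, the remaining suffix is accepted iff this value is $h(\tau')$.

For the last claim, let $j$ be the first index with $t_j\not\equiv t_j'$. Put $y=x$ if $j=1$, and $y=x_{j-1}^3$ otherwise. The map $x\mapsto y$ is the same permutation for $t$ and $t'$. If $j=d$, then $P_t-P_{t'}$ is a nonzero constant. Otherwise let $D=3^{d-j}$. Induction over the remaining cubings shows that
$$P_t(x)=y^D+Dt_jy^{D-1}+\text{terms of lower degree in }y,$$
and likewise for $t'$. Since $q\ne3$, the difference is a polynomial in $y$ of degree exactly $D-1$. It has fewer than $3^d$ roots. ∎

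*Proof of Lemma 3.4.* We use a fooling-set argument [Bir92]. For $t\in[q]^d$, the word $T(\tau,t,t,\tau)$ is accepted by every $M_h$. If $H$ rejects one of these words, take it as $z_\tau(H)$ and let $X_\tau(H)=\emptyset$.

Otherwise fix an accepting run of $H$ on each of the $q^d$ words. Two of these runs, for $t\ne t'$, are in the same state after the part $0^{t_1}1\cdots0^{t_d}1$ and its counterpart for $t'$. Joining them shows that $H$ accepts $z_\tau(H)=T(\tau,t,t',\tau)$. Let $X_\tau(H)=\{x:P_t(x)=P_{t'}(x)\}$. By Lemma 3.3, this set has size less than $3^d$, and $M_h$ rejects the word unless $h(\tau)$ lies in it. In both cases the word has length at most $2b+2+2dq\le n$. ∎

### 6.2 Proofs of Section 3.2

*Proof of Lemma 3.9.* If $w\in L$, every token is eventually hit, so every $A_r$ accepts $w$.

Suppose that $w$ has a survivor from time $t$ on, and choose $r$ uniformly at random. Fix a position $i$ and a counter value $j$, and start $A_r$ with these at time $t$. Its next $N$ relocations use distinct entries of $r$. The time of each relocation depends only on the entries used before it. Conditioned on those entries, the relocation puts the token on the survivor's current position with probability $1/\ell$. After that the token is never hit.

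Thus this run accepts with probability at most $(1-1/\ell)^N$. The actual position and counter at time $t$ may depend on $r$, so we take a union bound over all $\ell N\le n$ choices of $(i,j)$. This gives $\Pr_r[A_r\text{ accepts }w]\le ne^{-N/\ell}$. ∎

*Proof of Lemma 3.10.* Call $\{0,\dots,\ell/2-1\}$ the *lower half* and the other positions the *upper half*.

For each permutation $\pi$ of $[\ell]$, fix a word $\langle\pi\rangle$ over $\{\mathsf R,\mathsf X\}$ that moves each position $i$ to $\pi(i)$. Length $O(\ell^3)$ suffices, since each adjacent transposition takes $O(\ell)$ letters. Let $\kappa$ be a word that hits all tokens in the lower half and returns the others to their positions without hitting them. We obtain it from $\mathsf R^\ell$ by inserting $\mathsf C$ whenever a token from the lower half is at position $0$. Define
$$\alpha_\pi=\kappa\langle\pi\rangle,\qquad \beta_\pi=\langle\pi^{-1}\rangle\mathsf R^{\ell/2}.$$
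The block $\alpha_\pi\beta_\pi$ hits the lower half and moves the upper half to the lower half. Hence $(\alpha_\pi\beta_\pi)^\omega\in L$ for every $\pi$.

*Types.* A *type* is a tuple $\theta=(p,p',p'',f,f')$ of three states of $H$ and two bits. Let $\Pi_\theta$ be the set of permutations $\sigma$ for which $H$ has

- a path labeled $\alpha_\sigma$ from $p$ to $p'$, containing an accepting state if $f=1$, and
- a path labeled $\beta_\sigma$ from $p'$ to $p''$, containing an accepting state if $f'=1$.

Call $\theta$ *thin* if $|\Pi_\theta|\le(2/3)^{\ell/4}\ell!$. There are at most $4s^3$ types, and $(2/3)^{\ell/4}\le1/(5s^3)$. So some permutation $\pi$ belongs to no $\Pi_\theta$ with $\theta$ thin. If $H$ rejects $(\alpha_\pi\beta_\pi)^\omega$, this lasso is $z(H)$.

Otherwise $H$ has an accepting run on this word that consists of a path and a repeated cycle, each with at most $|H|$ blocks. The run gives an ultimately periodic sequence of types $\theta_1,\theta_2,\dots$ with $\pi\in\Pi_{\theta_e}$ for all $e$. Consecutive types have matching end states, infinitely many have a bit equal to $1$, and none is thin.

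*Free positions.* Call a position $i$ *free* for $\theta$ if $\{\sigma(i):\sigma\in\Pi_\theta\}$ has more than $\ell/2$ elements. If $\ell/4$ positions are not free, then
$$|\Pi_\theta|\le(\ell/2)^{\ell/4}(3\ell/4)!\le(2/3)^{\ell/4}\ell!,$$
so $\theta$ is thin. Hence fewer than $\ell/4$ positions are not free for each $\theta_e$.

*Routing a survivor.* For each $e$, choose $i_e$ in the upper half such that $i_e$ is free for $\theta_e$ and, if $e>1$, the position $i_e-\ell/2$ is free for $\theta_{e-1}$. These conditions exclude fewer than $\ell/2$ choices. Two subsets of $[\ell]$ of size more than $\ell/2$ intersect, so there are $\sigma_e,\sigma_e'\in\Pi_{\theta_e}$ with
$$\sigma_e(i_e)=\sigma'_e(i_{e+1}-\ell/2).$$
Let $z(H)=\alpha_{\sigma_1}\beta_{\sigma_1'}\,\alpha_{\sigma_2}\beta_{\sigma_2'}\cdots$. By the definition of types, $H$ accepts this word.

A token that enters block $e$ at position $i_e$ is not hit by $\kappa$. It moves to $\sigma_e(i_e)$, then to $i_{e+1}-\ell/2$, and leaves the block at $i_{e+1}$. Thus the word has a survivor and is not in $L$.

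Finally, we can make the choices for block $e$ depend only on $\theta_{e-1},\theta_e,\theta_{e+1}$. Then $z(H)$ is a lasso with $O(|H|)$ blocks, each of length $O(\ell^3)$. ∎

*Proof of Corollary 3.12.* A deterministic parity automaton of size $s$, and also its complement, can be translated into a nondeterministic Büchi automaton of size $O(s^2)$. Theorem 3.8 therefore applies to Büchi and parity targets. For co-Büchi targets we complement all languages.

The code $\mathsf R\mapsto0$, $\mathsf X\mapsto10$, $\mathsf C\mapsto11$ is a bijection on infinite words and preserves lassos. Translating targets and hypotheses through it at most doubles their sizes.

For item 1, take $s$ polynomial in $n$. For item 2, a learner with running time at most $2^{n^{1/3}}$ has hypotheses of at most that size, so it needs $2^{\Omega(n^{1/3})}$ queries.

The teacher of Lemma 3.11 returns either $z(H)$ or a shortest counterexample. The former has polynomial length by Lemma 3.10. The latter does because two inequivalent deterministic parity automata differ on a lasso of length polynomial in their sizes. ∎

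### 6.3 Proof of Theorem 4.1

We first consider Büchi targets. Let $V$ be the set of automata with state set $[n]$ that are consistent with all answers so far. Initially $\log|V|=O(kn\log n)$. Put $\eta=1/(16n^2)$, and keep a period bound $p$, initially $1$. The learner repeats the following.

1. If some lasso is accepted by a fraction of $V$ between $\eta$ and $1-\eta$, ask a membership query for it.
2. Otherwise let $f$ assign to each lasso the majority answer in $V$. Ask an equivalence query with a member of $V$. If it fails, ask one with an automaton $H$ that agrees with $f$ on all lassos of period at most $p$. If the counterexample to $H$ has period greater than $p$, double $p$.

Step 1 removes at least an $\eta$ fraction of $V$. An unsuccessful step 2 removes at least one member, so the learner terminates. It also either doubles $p$ or leaves at most an $\eta$ fraction of $V$. Since $p\le\max\{1,2m\}$, the number of queries is $O(kn^3\log n+\log m)$. It remains to construct $H$.

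*Prefixes.* Write $u\sim u'$ if $f(uw)=f(u'w)$ for all lassos $w$. This is a right congruence, and it has at most $n$ classes. Indeed, $n+1$ pairwise inequivalent words would be separated by the values of $f$ on at most $n(n+1)$ lassos. As $n(n+1)\eta<1$, some member of $V$ agrees with $f$ on all of these lassos, and it would need $n+1$ states. Fix a representative $u_C$ of each class $C$.

*The hypothesis.* Draw $A_1,\dots,A_g$ independently and uniformly from $V$, where $g$ is the least odd integer with $2^g>nk^{p+1}$. The automaton $H$ tracks the class of the prefix read so far. It works in rounds of $g$ phases, each of $2np$ letters.

If phase $e$ begins in class $C$, then $H$ simulates $A_e$ from the state that $A_e$ reaches on $u_C$. It records a vote if $A_e$ visits an accepting state during the last $np$ letters of the phase. At the end of a round, $H$ visits an accepting state iff it recorded more than $g/2$ votes. This takes $O(n^3pg^2)$ states.

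*Correctness.* Suppose that the input remaining at the start of a phase is $v^\omega$ with $|v|\le p$. The pair consisting of the state of $A_e$ and the position in $v$ enters a cycle within $np$ steps, and this cycle has length at most $np$. So the vote says whether $A_e$ accepts $u_Cv^\omega$. The value $f(u_Cv^\omega)$ equals the value of $f$ on the whole input. Hence the vote differs from that value with probability less than $\eta$.

The pair $(C,v)$ at the start of a round determines the corresponding pairs for all its phases, independently of the draws. The majority vote is therefore wrong with probability at most $2^g\eta^{g/2}\le2^{-g}$. There are at most $nk^{p+1}$ pairs $(C,v)$, so some draw is correct for all of them. With this draw, every round that starts in the periodic part of a lasso of period at most $p$ returns the value of $f$. Thus $H$ agrees with $f$ on these lassos.

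For co-Büchi targets we complement all languages. For parity targets we may assume at most $n+1$ priorities. A vote then records whether the largest priority seen during the last $np$ letters is even, which increases the size of $H$ by a factor $O(n)$. ∎

## References

[AAF20] D. Angluin, T. Antonopoulos, D. Fisman. Strongly unambiguous Büchi automata are polynomially predictable with membership queries. CSL 2020.

[AF16] D. Angluin, D. Fisman. Learning regular omega languages. *Theor. Comput. Sci.* 650, 2016.

[Ang81] D. Angluin. A note on the number of queries needed to identify regular languages. *Inf. Control* 51, 1981.

[Ang87] D. Angluin. Learning regular sets from queries and counterexamples. *Inf. Comput.* 75, 1987.

[Ang90] D. Angluin. Negative results for equivalence queries. *Mach. Learn.* 5, 1990.

[BDGW97] J. L. Balcázar, J. Díaz, R. Gavaldà, O. Watanabe. Algorithms for learning finite automata from queries: a unified view. In *Advances in Algorithms, Languages, and Complexity*, 1997.

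[Bir92] J.-C. Birget. Intersection and union of regular languages and state complexity. *Inf. Process. Lett.* 43, 1992.

[BL21] L. Bohn, C. Löding. Constructing deterministic ω-automata from examples by an extension of the RPNI algorithm. MFCS 2021.

[CDHL18] K. Chatterjee, W. Dvořák, M. Henzinger, V. Loitzenbauer. Lower bounds for symbolic computation on graphs: strongly connected components, liveness, safety, and diameter. SODA 2018.

[DFT19] R. Dimitrova, B. Finkbeiner, H. Torfah. Approximate automata for omega-regular languages. ATVA 2019.

[FCC+08] A. Farzan, Y.-F. Chen, E. M. Clarke, Y.-K. Tsay, B.-Y. Wang. Extending automated compositional verification to the full class of omega-regular languages. TACAS 2008.

[HPRW96] L. Hellerstein, K. Pillaipakkamnatt, V. Raghavan, D. Wilkins. How many queries are needed to learn? *J. ACM* 43, 1996.

[HPT25] T. A. Henzinger, A. Prakash, K. S. Thejaswini. Resolving nondeterminism with randomness. MFCS 2025.

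[IHS14] M. Isberner, F. Howar, B. Steffen. The TTT algorithm: a redundancy-free approach to active automata learning. RV 2014.

[KGV23] L. Kruger, B. Garhewal, F. Vaandrager. Lower bounds for active automata learning. ICGI 2023.

[KS92] B. Kalyanasundaram, G. Schnitger. The probabilistic communication complexity of set intersection. *SIAM J. Discrete Math.* 5, 1992.

[KS15] D. Kuperberg, M. Skrzypczak. On determinisation of good-for-games automata. ICALP 2015.

[Lit88] N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Mach. Learn.* 2, 1988.

[LST24] Y. Li, S. Schewe, Q. Tang. Angluin-style learning of deterministic Büchi and co-Büchi automata. IJCAI 2024.

[MO20] J. Michaliszyn, J. Otop. Learning deterministic automata on infinite words. ECAI 2020.

[MP95] O. Maler, A. Pnueli. On the learnability of infinitary regular sets. *Inf. Comput.* 118, 1995.

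[Raz92] A. A. Razborov. On the distributional complexity of disjointness. *Theor. Comput. Sci.* 106, 1992.

[RS93] R. L. Rivest, R. E. Schapire. Inference of finite automata using homing sequences. *Inf. Comput.* 103, 1993.

[VGRW22] F. Vaandrager, B. Garhewal, J. Rot, T. Wißmann. A new approach for active automata learning based on apartness. TACAS 2022.
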